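\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem*{definition}{Definition}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\R/\Z}}
\def\la{\lambda}
\def\om{\omega}
\def\eps{\varepsilon}
\def\m{{\bf m}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cL{{\mathcal L}}
\def\Olt{\Omega_{\la,\tau}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tail}{tail}

\begin{document}

\title{On the critical regularity for the topology of solenoidal attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Olt$ be the attractor of the map $(\theta,t)\mapsto(\ell\theta,\la t+\tau(\theta))$ of the cylinder. Bam\'on, Kiwi, Rivera-Letelier and Urz\'ua proved that, for a non-constant Lipschitz function $\tau$, it is a Jordan curve for only finitely many $\la$, and a closed annulus when $\la$ is near $1$. We find all the moduli of continuity $\om$ that can replace the Lipschitz one. Each of the two assertions holds if and only if the polynomials in $\log\delta$ form a dense subspace of $L^1(\om(\delta)\,d\delta/\delta)$. Thus the theorem is true for $\om(\delta)=\exp(-\sqrt{\log(1/\delta)})$, while for $\om(\delta)=\exp(-(\log(1/\delta))^{\alpha})$ with $\alpha<1/2$ there is a function whose attractor is never an annulus or a Jordan curve.

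We also describe the possible sets of Jordan curve parameters for continuous $\tau$, and answer a question of the same authors by showing that the annular parameters need not form an interval.
\end{abstract}

\maketitle

\section{Introduction.}

Fix an integer $\ell\ge2$ and let $\m$ be multiplication by $\ell$ on $\T$. A number $\la\in(0,1)$ and a continuous function $\tau:\T\to\R$ determine the skew product
$$
A_{\la,\tau}:\T\times\R\to\T\times\R,\qquad (\theta,t)\mapsto(\m\theta,\la t+\tau(\theta)).
$$
Its global attractor will be denoted by $\Olt$, and we put
$$
\cJ_\tau=\{\la\in(0,1):\Olt\text{ is a Jordan curve}\}.
$$
By an \emph{annulus} we mean a set homeomorphic to $\T\times[0,1]$.

The topology of $\Olt$ was investigated by Bam\'on, Kiwi, Rivera-Letelier and Urz\'ua \cite{BKRU}. Their main theorem says that if $\tau$ is Lipschitz and not constant, then $\cJ_\tau$ is finite and $\Olt$ is an annulus for all $\la$ close to $1$. The proof involves the operators $\cL_\la\mu=\mu\circ\m-\la\mu$. Its key step is that such a $\tau$ is not \emph{infinitely cohomologous to $0$}, that is, it cannot be written as $\cL_1^n\mu_n$, with $\mu_n$ continuous, for every $n$.

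Our aim is to determine exactly how much regularity these statements require. A \emph{modulus} is a continuous, concave, non-decreasing function $\om$ on $[0,1]$ that vanishes only at $0$. Let $\Lambda_\om$ be the space of functions $\tau:\T\to\R$ such that $|\tau(\theta)-\tau(\theta')|\le C\om(\dist(\theta,\theta'))$ for some constant $C$.

\begin{definition}
A modulus $\om$ is {\bf quasi-analytic} if the polynomials in $\log\delta$ belong to $L^1\big((0,1),\om(\delta)\,d\delta/\delta\big)$ and are dense in this space.
\end{definition}

\begin{theorem}\label{main}
For an arbitrary modulus $\om$, the following are equivalent.

{\rm(1)} $\om$ is quasi-analytic.

{\rm(2)} For every non-constant $\tau\in\Lambda_\om$, the set $\cJ_\tau$ is finite.

{\rm(3)} For every non-constant $\tau\in\Lambda_\om$, there is $\la_0<1$ such that $\Olt$ is an annulus for all $\la\in[\la_0,1)$.

{\rm(4)} For every $\tau\in\Lambda_\om$, there is $\la_0<1$ such that $\Olt$ is an annulus or a Jordan curve for all $\la\in[\la_0,1)$.

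{\rm(5)} No non-constant $\tau\in\Lambda_\om$ is infinitely cohomologous to $0$.
\end{theorem}

\subsection{On the critical modulus.}
In practice, quasi-analyticity is decided by the integral
$$
\cI(\om)=\int_1^\infty\log\frac1{\om(e^{-s})}\,\frac{ds}{s^{3/2}}.
$$
When it converges, the theorem of \cite{BKRU} fails in a very strong way.

\begin{theorem}\label{integral}
Let $\om$ be a modulus.

{\rm(1)} If $\cI(\om)=\infty$ and $t\mapsto-\log\om(\exp(-e^t))$ is convex for large $t$, then $\om$ is quasi-analytic.

{\rm(2)} If $\cI(\om)<\infty$, then there is $\tau\in\Lambda_\om$ such that for {\em every} $\la\in(0,1)$ the set $\Olt$ is neither an annulus nor a Jordan curve.
\end{theorem}

For instance, consider moduli given near $0$ by
$$
\exp\big(-(\log\tfrac1\delta)^\alpha\big)\quad(0<\alpha\le1),
\qquad\text{or}\qquad
\exp\bigg(-\frac{\sqrt{\log(1/\delta)}}{(\log\log(1/\delta))^\beta}\bigg).
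$$
The first is quasi-analytic if and only if $\alpha\ge1/2$, and the second if and only if $\beta\le1$. The convexity assumption in (1) cannot simply be dropped (Remark~\ref{irregular}). Theorems~\ref{main} and~\ref{integral} also hold when $\m$ is replaced by any orientation preserving $C^1$ expanding map of the circle (Subsection~\ref{nonlinear}).

\subsection{On arbitrary continuous functions.}
With no assumption on the modulus, the finiteness of $\cJ_\tau$ is replaced by the Blaschke condition, and there is no other restriction.

\begin{theorem}\label{blaschke}
A set $J\subset(0,1)$ equals $\cJ_\tau$ for some non-constant continuous function $\tau$ if and only if $\sum_{\la\in J}(1-\la)<\infty$.
\end{theorem}

\subsection{Do the annular parameters form an interval?}
If $\Olt$ is an annulus, then $\la>1/\ell$ \cite[Proposition~4.4]{BKRU}. Problem~2 of \cite{BKRU} asks whether, for $\ell=2$ and a Lipschitz $\tau$ with $\cJ_\tau=\emptyset$, the annular parameters form an interval $[\la_0,1)$. The answer is negative, and the bound $1/\ell$ is optimal.

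\begin{theorem}\label{patterns}
Let $E\subset(1/\ell,1]$ and $E'\subset(0,1)$ be disjoint compact sets. Then there is a trigonometric polynomial $\tau$ with $\cJ_\tau=\emptyset$ such that $\Olt$ is an annulus for every $\la\in E\setminus\{1\}$ and for no $\la\in E'$.
\end{theorem}

\subsection{Notes and references.}
The maps $A_{\la,\tau}$ were introduced by Tsujii \cite{Ts}. Apart from \cite{BKRU}, the closest earlier work is by de Lima and Smania \cite{dLS}. For a large class of piecewise expanding maps, they show that a non-constant function of bounded $p$-variation is not infinitely cohomologous to $0$, and they indicate an extension to the operators $\cL_\la$. Their paper contains two theorems of Avila. One gives the same conclusion for observables with exponentially decaying correlations. The other provides a non-constant continuous function that is infinitely cohomologous to $0$, which solves Problem~1 of \cite{BKRU}. We therefore regard as known both the H\"older case of Theorem~\ref{main} and the failure of (5) for some modulus. To our knowledge, no positive result was available below the exponential rate, and no threshold had been identified.

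For the Liv\v sic theorem and the Ma\~n\'e lemma, the sharp hypothesis is the Dini condition $\int_0^1\om(\delta)\,d\delta/\delta<\infty$; see Jenkinson and Zhao \cite{JZ}. Theorem~\ref{integral} shows that it is far from sufficient here.

The density of polynomials in a weighted space is Bernstein's approximation problem \cite{Ko}. The exponent $1/2$ is that of Carleson's uniqueness theorem for power series \cite{Ca}. It governs in a similar way Pavlov's theorem on eigenvalues of complex Schr\"odinger operators; see \cite{BFV}. In particular Theorem~\ref{integral}~(1) is a form of a classical criterion, and its proof is included only for completeness. The projection $\Pi_\la$ used below is an operator version of the canonical representative of \cite[\S3.2]{BKRU}, and a discounted version of Gordin's decomposition \cite{Go}. The overlap criterion for annuli, and the idea of opening a hole with a narrow peak at a periodic point, come from \cite[Lemma~4.1 and \S7.2]{BKRU}. References to \cite{BKRU} follow the numbering of the arXiv version.

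\subsection{Outline.}
Section~\ref{prelim} contains tests for annuli and for holes, and reduces $\tau$ to a normal form $\Pi_\la\tau$ that is analytic in $\la$. Theorem~\ref{blaschke} is proved in Section~\ref{jordan}. In Section~\ref{annular} we show that for a quasi-analytic modulus the normal form vanishes to finite order at $\la=1$, and that its leading term forces an annulus. Section~\ref{flat} treats all the remaining moduli and completes the proof of Theorem~\ref{main}. Theorem~\ref{integral} is proved in Section~\ref{critical}, and Theorem~\ref{patterns} in Section~\ref{examples}.

\section{Preliminaries.}\label{prelim}

We write $\|\cdot\|$ for the uniform norm and $\osc\varphi=\max\varphi-\min\varphi$. For a modulus $\om$ we always put
$$
a(s)=\om(e^{-s}),\qquad s\ge0.
$$
Then $a$ is non-increasing and, by concavity, $e^sa(s)$ is non-decreasing. A measurable function $c:(0,\infty)\to\R$ will be called {\bf flat} if $\int s^k|c(s)|\,ds<\infty$ and $\int s^kc(s)\,ds=0$ for all integers $k\ge0$. By the Hahn--Banach theorem, $\om$ is quasi-analytic if and only if all the moments of $a$ are finite and every flat $c$ with $|c|\le Ca$ vanishes almost everywhere.

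\subsection{Annuli and holes.}
We use the following facts from \cite[Lemma~2.1, Propositions~2.5 and~3.1]{BKRU}, valid for all continuous $\tau$. The set $\Olt$ consists of the points that have a bounded backward orbit. Hence it contains every bounded set $R$ with $A_{\la,\tau}(R)\supset R$. Its fibre over $\theta_0$ is the compact set
\begin{equation}\label{fibre}
\Big\{\sum_{n\ge1}\la^{n-1}\tau(\theta_n)\ :\ \m\theta_{n+1}=\theta_n\text{ for all }n\ge0\Big\}.
\end{equation}
The maximum $\rho^+$ and the minimum $\rho^-$ of the fibre satisfy
\begin{equation}\label{bellman}
\rho^+(\theta)=\max_{\m\theta'=\theta}(\tau+\la\rho^+)(\theta'),\qquad
\rho^-(\theta)=\min_{\m\theta'=\theta}(\tau+\la\rho^-)(\theta'),
\end{equation}
so they are continuous by the contraction principle. Finally, $\la\in\cJ_\tau$ if and only if $\tau=\cL_\la\mu$ for a continuous $\mu$. In that case $\rho^-=\rho^+$, and otherwise $\rho^-<\rho^+$ everywhere.

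\begin{lemma}\label{test}
{\rm(1)} If $\Olt$ has a disconnected fibre, then it is neither an annulus nor a Jordan curve.

{\rm(2)} Let $I(\theta)\subset[\rho^-(\theta),\rho^+(\theta)]$ be intervals of positive length. If for each $\theta$ the union of the intervals $\tau(\theta')+\la I(\theta')$, $\theta'\in\m^{-1}\theta$, is connected, then $\Olt$ is an annulus.
\end{lemma}

\begin{proof}
(1) The attractor contains the graphs of $\rho^\pm$ and omits a point between them. So its complement in the sphere obtained by adding the two ends of the cylinder has at least three components. By Alexander duality, the complement of an annulus or of a Jordan curve has two.

(2) The larger intervals $\tau(\theta')+\la[\rho^-(\theta'),\rho^+(\theta')]$ also have a connected union. By \eqref{bellman} this union is $[\rho^-(\theta),\rho^+(\theta)]$. Thus the closed region between the two graphs is mapped onto itself, and so it equals $\Olt$.
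\end{proof}

For an integer $N\ge1$ define the peak
$$
h_N(\theta)=\max\{0,\,1-\ell^N\dist(\theta,0)\}.
$$

\begin{lemma}\label{hole}
Let $\varphi=\sum_jb_jh_{N_j}+\psi$, where the $b_j\ge0$ are summable and $\psi$ is continuous. If
$$
\sum_jb_j\la^{N_j}+2\|\psi\|<(1-\la)\sum_jb_j,
$$
then the fibre of $\Omega_{\la,\varphi}$ over $0$ is disconnected.
\end{lemma}

\begin{proof}
Take $\theta_0=0$ in \eqref{fibre}. If $\theta_1=0$, the sum is at least $\sum b_j-\|\psi\|/(1-\la)$. If $\theta_1\ne0$, then $\dist(\theta_n,0)\ge\ell^{-n}$ for all $n\geq 1$, so $h_N(\theta_n)=0$ for $1\le n\le N$. In this case the sum is at most $(\sum b_j\la^{N_j}+\|\psi\|)/(1-\la)$, which is strictly smaller than the previous bound.
\end{proof}

\subsection{A normal form.}
On continuous functions, consider the operators
$$
U\varphi=\varphi\circ\m,\qquad P\varphi(\theta)=\frac1\ell\sum_{\m\theta'=\theta}\varphi(\theta'),\qquad Q=\mathrm{Id}-UP.
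$$
We have $PU=\mathrm{Id}$, and hence $PQ=0$ and $QU=0$. Since $UP\varphi$ is an average of values of $\varphi$, and since the $n$-th preimages of any two points can be matched at distance at most $\ell^{-n}$,
\begin{equation}\label{osc}
\|QP^n\tau\|\le\osc P^n\tau\le\sup\{|\tau(\theta)-\tau(\theta')|:\dist(\theta,\theta')\le\ell^{-n}\}.
\end{equation}
For $\la\in(0,1)$ put
$$
\Pi_\la=\sum_{n\ge0}\la^nQP^n.
$$
The norm of this operator is at most $2/(1-\la)$, its range lies in $\ker P$, and it is the identity on $\ker P$.

\begin{lemma}\label{normal}
{\rm(1)} $\Pi_\la U=\la\Pi_\la$, and the kernel of $\Pi_\la$ is the range of $\cL_\la$. In particular, $\la\in\cJ_\tau$ if and only if $\Pi_\la\tau=0$.

{\rm(2)} If $\Pi_\la\tau=b\,\Pi_\la\varphi$ with $b\ne0$, then a homeomorphism of the form $(\theta,t)\mapsto(\theta,bt+\mu(\theta))$ carries $\Omega_{\la,\varphi}$ onto $\Olt$.

{\rm(3)} If $\tau$ is not constant, then $QP^n\tau\ne0$ for some $n\ge0$.
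\end{lemma}

\begin{proof}
(1) The identity follows from $QU=0$ and $PU=\mathrm{Id}$, and it gives $\Pi_\la\cL_\la=0$. For the other inclusion, expanding the right hand side shows that
$$
\tau-\Pi_\la\tau=\cL_\la\sum_{n\ge0}\la^nP^{n+1}\tau.
$$

(2) By (1), $\tau=b\varphi+\cL_\la\mu$ with $\mu$ continuous. The stated map then conjugates $A_{\la,\varphi}$ to $A_{\la,\tau}$.

(3) Otherwise $\tau=U^nP^n\tau$ for all $n$, and $\osc\tau=\osc P^n\tau\to0$ by \eqref{osc}.
\end{proof}

If $F(z)=\sum b_nz^n$ has real, absolutely summable coefficients and $h$ is continuous, then $F(U)h=\sum b_n\,h\circ\m^n$ is continuous. By Lemma~\ref{normal}~(1),
\begin{equation}\label{calculus}
\Pi_\la F(U)h=F(\la)\,\Pi_\la h.
\end{equation}

\section{Jordan curve attractors.}\label{jordan}

The $k$-th Fourier coefficient of $P\varphi$ is $\widehat\varphi(\ell k)$, and $Q$ deletes the frequencies divisible by $\ell$. So for $\ell\nmid k$ the $k$-th Fourier coefficient of $\Pi_\la\tau$ is $D_k(\la)$, where
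\begin{equation}\label{Dk}
D_k(z)=\sum_{n\ge0}\widehat\tau(\ell^nk)z^n.
\end{equation}
In particular every $D_k$ vanishes on $\cJ_\tau$.

\begin{proof}[Proof of Theorem~\ref{blaschke}]
If $\tau$ is not constant, then some $D_k$ is not identically zero. By Bessel's inequality it belongs to the Hardy space $H^2$, so its zeros satisfy the Blaschke condition \cite[Theorem~15.23]{Ru}.

Conversely, suppose that $\sum_{\la\in J}(1-\la)<\infty$, and let
$$
B(z)=\prod_{\la\in J}\frac{\la-z}{1-\la z},\qquad F(z)=(1-z)^2B(z).
$$
In the unit disc $|1-z|\le2|1-\la z|$, and therefore
$$
|B'(z)|\le\sum_{\la\in J}\frac{1-\la^2}{|1-\la z|^2}\le\frac8{|1-z|^2}\sum_{\la\in J}(1-\la).
$$
Thus $F'$ is bounded, and by the Cauchy--Schwarz inequality the coefficients of $F$ are absolutely summable. Let $h(\theta)=\cos2\pi\theta$, which lies in $\ker P$, and let $\tau=F(U)h$. By \eqref{calculus}, $\Pi_\la\tau=F(\la)h$. Hence $\cJ_\tau=J$, and $\tau$ is not constant because $\Pi_\la$ annihilates constants.
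\end{proof}

\section{Annular attractors.}\label{annular}

A non-zero function in $\ker P$ produces an annulus for $\la$ near $1$. The next lemma shows this in a form that is stable under uniform perturbations and needs no regularity.

\begin{lemma}\label{tilt}
Let $g\in\ker P$ with $\|g\|=1$. There are $\eps>0$ and $\la_0<1$ such that $\Omega_{\la,\varphi}$ is an annulus whenever $\varphi$ is continuous, $\|\varphi-g\|\le\eps$ and $\la\in[\la_0,1)$.
\end{lemma}

\begin{proof}
Put $K\psi=P((1+g/2)\psi)$. Since $Pg=0$, the number $K\psi(\theta)$ is a convex combination of the values of $\psi$ on $\m^{-1}\theta$. Moreover $Kg=P(g^2)/2$, and $K\psi\ge P\psi/2$ for $\psi\ge0$.

Choose $N\ge1$ so that every point has an $N$-th preimage at which $g\ne0$, and define $\eps>0$ by $2\eps=2^{-N}\min P^N(g^2)$. Then $K^Ng\ge2\eps$. If $\|\varphi-g\|\le\eps$, it follows that $K^n\varphi\ge\eps$ for all $n\ge N$, and also that $\|\varphi\|\le2$. By \eqref{bellman}, the upper boundary of $\Omega_{\la,\varphi}$ satisfies $\rho^+\ge K(\varphi+\la\rho^+)$. Iterating this inequality,
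$$
\rho^+\ge\sum_{n\ge1}\la^{n-1}K^n\varphi\ge-2N+\frac{\eps\la^{N-1}}{1-\la}.
$$
Replacing $g$ and $\varphi$ by their negatives gives the same bound for $-\rho^-$. So there is $\la_0\in[1/2,1)$, independent of $\varphi$, such that $\rho^-\le-4$ and $\rho^+\ge4$ for $\la\ge\la_0$. All the intervals $\varphi(\theta')+\la[-4,4]$ contain $0$, and Lemma~\ref{test}~(2) applies.
\end{proof}

\begin{lemma}\label{discrete}
Let $\om$ be quasi-analytic, $\gamma>1$, and $|b_n|\le C\om(\gamma^{-n})$ for $n\ge0$. Then $\sum n^k|b_n|<\infty$ for all $k$. If $\sum q(n)b_n=0$ for every polynomial $q$, then all the $b_n$ vanish.
\end{lemma}

\begin{proof}
Let $c$ equal $b_n$ on $[n\log\gamma,(n+1)\log\gamma)$. Since $e^sa(s)$ is non-decreasing, $|c|\le C\gamma a$, which gives the first assertion. The integral of $s^k$ over the $n$-th interval is a polynomial in $n$. So under the last hypothesis $c$ is flat, and hence zero.
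\end{proof}

\begin{proposition}\label{positive}
Let $\om$ be quasi-analytic. Let $\tau$ be continuous and not constant, with $\osc P^n\tau=O(\om(\gamma^{-n}))$ for some $\gamma>1$. Then there are an integer $d\ge0$ and a non-zero $g\in\ker P$ such that
\begin{equation}\label{leading}
(1-\la)^{-d}\,\Pi_\la\tau\to g\quad\text{uniformly as }\la\to1.
\end{equation}
Moreover, $\cJ_\tau$ is finite, $\Olt$ is an annulus for all $\la$ close to $1$, and $\tau$ is not infinitely cohomologous to $0$.
\end{proposition}

\begin{proof}
Put $g_n=QP^n\tau$. By \eqref{osc} and Lemma~\ref{discrete}, $\sum n^k\|g_n\|<\infty$ for all $k$. Hence $G(\la)=\Pi_\la\tau=\sum\la^ng_n$ extends to a $C^\infty$ map from $[0,1]$ to the Banach space $\ker P$. If all its derivatives vanished at $1$, we would have $\sum q(n)g_n(\theta)=0$ for all $\theta$ and all polynomials $q$. By Lemma~\ref{discrete} every $g_n$ would vanish, contrary to Lemma~\ref{normal}~(3). Taylor's formula now gives \eqref{leading}.

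It follows that $\cJ_\tau$ does not accumulate at $1$, so it is finite by Theorem~\ref{blaschke}. The functions $\varphi_\la=\|g\|^{-1}(1-\la)^{-d}\Pi_\la\tau$ belong to $\ker P$ and converge to $g/\|g\|$. By Lemma~\ref{normal}~(2), $\Olt$ is homeomorphic to $\Omega_{\la,\varphi_\la}$, which by Lemma~\ref{tilt} is an annulus for $\la$ close to $1$. Finally, if $\tau=\cL_1^n\mu$ with $\mu$ continuous, then
$$
\|\Pi_\la\tau\|=(1-\la)^n\|\Pi_\la\mu\|\le2(1-\la)^{n-1}\|\mu\|,
$$
and \eqref{leading} forces $n\le d+1$.
\end{proof}

By \eqref{osc}, the proposition applies to every non-constant $\tau\in\Lambda_\om$. It also covers continuous functions of bounded $p$-variation, for which H\"older's inequality gives $\osc P^n\tau=O(\ell^{-n/p})$.

\section{Flat functions.}\label{flat}

In this section we turn the failure of quasi-analyticity into counterexamples in $\Lambda_\om$.

\subsection{From Laplace transforms to functions on the circle.}
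Let $\kappa=1/(2\ell-2)$, so that $\kappa\le1/2$. For a real $c\in L^1(0,\infty)$ put
$$
f_c(\zeta)=\int_0^\infty c(s)e^{-s\zeta}\,ds,\qquad F_c(z)=f_c(\kappa(1-z)),\qquad\tail_c(s)=\int_s^\infty|c|.
$$
The $n$-th Taylor coefficient of $F_c$ at $0$ is $\int c(s)p_n(s)\,ds$, where $p_n(s)=e^{-\kappa s}(\kappa s)^n/n!$. Observe that
\begin{equation}\label{poisson}
\sum_np_n(s)=1,\qquad\sum_n\ell^np_n(s)=e^{s/2}.
\end{equation}
In particular the moduli of the coefficients have sum at most $\int|c|$.

\begin{lemma}\label{regularity}
Let $h:\T\to[0,1]$ be $M$-Lipschitz with $M\ge1$, and let $\tau=F_c(U)h$. If $\dist(\theta,\theta')=\delta$, then
\begin{equation}\label{increment}
|\tau(\theta)-\tau(\theta')|\le\int_0^\infty|c(s)|\min\{1,M\delta e^{s/2}\}\,ds.
\end{equation}
If $\tail_c=O(a)$, then $\tau\in\Lambda_\om$.
\end{lemma}

\begin{proof}
The increment of $h\circ\m^n$ is at most $\min\{1,M\ell^n\delta\}$, so \eqref{increment} follows from \eqref{poisson}. For the second assertion we may assume that $\tail_c\le a$. Write $\delta=e^{-S}$. Integrating by parts,
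$$
\int_0^\infty|c(s)|\min\{1,\delta e^{s/2}\}\,ds\le\delta a(0)+\frac12\int_0^{2S}\delta e^{s/2}a(s)\,ds.
$$
On $[0,S]$ we have $\delta a(s)\le e^{-s}a(S)$, and on $[S,2S]$ we have $a(s)\le a(S)$. So the first term, and the contributions of these two intervals, are each at most $a(S)$. Hence \eqref{increment} is at most $3M\om(\delta)$.
\end{proof}

\subsection{Flat functions with many zeros.}

\begin{lemma}\label{exists}
If $\om$ is not quasi-analytic, then there is a non-zero flat $c$ with $\tail_c\le a$.
\end{lemma}

\begin{proof}
We first find a non-zero flat $c$ with $|c|\le Ca$. If all the moments of $a$ are finite, it exists by hypothesis. Otherwise $s^ka(s)$ is unbounded for some integer $k\ge0$. For each $j$, choose a bounded function $\phi_j$ supported in $[0,1]$ whose moments of order less than $j$ vanish and whose $j$-th moment is $1$. Starting from $\phi_{k+1}$, subtract successively, for $j=k+1,k+2,\dots$, the functions
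$$
d_j(s)=\alpha_j\,s_j^{-j-1}\phi_j(s/s_j),
$$
where $\alpha_j$ is the $j$-th moment of the function obtained so far. After step $j$, all moments of order at most $j$ vanish. As $s_j\to\infty$ we have $\sup|d_j|=O(s_j^{-j-1})$ and $\int(1+s)^{j-1}|d_j|=O(s_j^{-1})$. So we can take $s_j$ with $a(s_j)\ge s_j^{-k}$, and so large that
$$
\sup|d_j|\le2^{-j}a(s_j),\qquad\int(1+s)^{j-1}|d_j(s)|\,ds\le2^{-j-1}\int|\phi_{k+1}|.
$$
Since $d_j$ is supported in $[0,s_j]$, the first inequality gives $|d_j|\le2^{-j}a$. By the second, $c=\phi_{k+1}-\sum d_j$ is flat and non-zero.

We now pass from a pointwise bound to a bound on the tail. The functions $c(s)$, $c(2s)$, $c(4s)$ are flat and $O(a)$. They are linearly independent. Indeed, the Mellin transform $y\mapsto\int c(s)s^{-iy}\,ds$ is continuous and non-zero on some interval, dilation by $t$ multiplies it by $t^{-1+iy}$, and distinct exponentials are linearly independent on every interval. Hence some non-zero real combination $c_1$ of the three satisfies
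$$
\int\frac{c_1(s)}{1+s}\,ds=\int\frac{c_1(s)}{(1+s)^2}\,ds=0.
$$
By partial fractions, $c_1(s)/(1+s)^2$ is flat. Its tail is $O(a)$ because $a$ is non-increasing, so a small multiple of it is as required.
\end{proof}

\begin{lemma}\label{zeros}
In Lemma~\ref{exists}, one can choose $c$ so that $F_c$ has infinitely many zeros in $(0,1)$, accumulating at $1$.
\end{lemma}

\begin{proof}
Let $c$ be given by Lemma~\ref{exists}, let $f=f_c$, and let $M(x)=\max_{[0,x]}|f|$. The function $f$ is bounded on $[0,\infty)$, analytic on $(0,\infty)$ and not identically zero. So $M(x)>0$ for $x>0$. By flatness, $M(x)=O(x^k)$ for all $k$.

We claim that, given $q\in(0,1)$ and $\eta>0$, there are arbitrarily small $x>0$ with $M(qx)<\eta|f(x)|$. If not, then $\eta|f(x)|\le M(qx)$, and hence $\eta M(x)\le M(qx)$, on some interval $(0,x_0]$. This gives $M(q^nx_0)\ge\eta^nM(x_0)$ for all $n$, which contradicts $M(x)=O(x^k)$ when $q^k<\eta$.

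Fix an increasing sequence $(t_j)_{j\ge0}$ in $(0,1)$. For $j\ge1$ we choose $\eps_j\ne0$ and $\zeta_j>0$ inductively, and write $b_j=|\eps_jf(t_j\zeta_j)|$. First choose $|\eps_j|\le2^{-j}$ so small that
$$
|\eps_j|\sup|f|\le2^{-j-1}b_i\quad\text{for }1\le i<j.
$$
Next use the claim to choose $\zeta_j<2^{-j}$, smaller than its predecessors, with $M(t_{j-1}\zeta_j)<b_j/4$. Finally choose the sign of $\eps_j$ so that $\eps_jf(t_j\zeta_j)=(-1)^jb_j$.

The function $c_*(s)=\sum_j\eps_jt_j^{-1}c(s/t_j)$ is flat, and $\tail_{c_*}\le a$ because $t_j<1$. Its Laplace transform is $\sum_j\eps_jf(t_j\zeta)$. At $\zeta_j$, the terms before the $j$-th contribute at most $b_j/4$ in modulus, and so do the terms after it. Thus $f_{c_*}(\zeta_j)$ has the sign of $(-1)^j$, and $c_*$ is as required.
\end{proof}

\subsection{Proof of Theorem~\ref{main}.}
By Proposition~\ref{positive}, (1) implies (2), (3) and (5). Also (3) implies (4), since the attractor of a constant function is a circle.

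Suppose now that (1) fails. Take $c$ as in Lemma~\ref{zeros}, put $F=F_c$, and let $\la_j\to1$ be distinct zeros of $F$ in $(0,1)$. By Lemma~\ref{regularity}, $\tau=F(U)h_1$ belongs to $\Lambda_\om$. Choose $\la<1/2$ with $F(\la)\ne0$. By \eqref{calculus} and Lemmas~\ref{hole} and~\ref{normal}, $\Olt$ has a disconnected fibre, so $\tau$ is not constant. On the other hand $\la_j\in\cJ_\tau$ for all $j$, by \eqref{calculus}. Thus (2) and (3) fail.

Write $F(z)=\sum b_nz^n$. As $\sum_nn^kp_n(s)$ is a polynomial in $s$, we have $\sum n^k|b_n|<\infty$ for all $k$. Moreover $F^{(k)}(1)=\kappa^k\int s^kc(s)\,ds=0$. The quotient $F(z)/(z-1)$ has coefficients $\sum_{i>n}b_i$, and it inherits these two properties. By induction, $F=(z-1)^nG_n$ for every $n$, where $G_n$ has absolutely summable coefficients. So $\tau=\cL_1^nG_n(U)h_1$, and (5) fails.

It remains to disprove (4). If $\zeta_0>0$ and $f_c(\zeta_0)=0$, then $f_c(\zeta)/(\zeta-\zeta_0)$ is the Laplace transform of
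$$
\tilde c(s)=-\int_s^\infty e^{-\zeta_0(u-s)}c(u)\,du,
$$
and $\tail_{\tilde c}\le\tail_c/\zeta_0$. Let $F_j$ be $F$ divided by the largest power of $z-\la_j$ that divides it. Repeating the last observation, $F_j=F_{c_j}$ for some $c_j$ with $\tail_{c_j}=O(a)$. Choose $N_j$ with $\la_j^{N_j}<1-\la_j$. By Lemma~\ref{regularity}, if $\eps_j>0$ decreases fast enough, then
$$
\sigma=\sum_j\eps_jF_j(U)h_{N_j}
$$
converges uniformly and belongs to $\Lambda_\om$. Since $F_i(\la_j)=0$ exactly when $i\ne j$, the function $\Pi_{\la_j}\sigma$ equals $\Pi_{\la_j}h_{N_j}$ times a non-zero constant. By Lemmas~\ref{test}, \ref{hole} and~\ref{normal}, none of the sets $\Omega_{\la_j,\sigma}$ is an annulus or a Jordan curve. \qed

\section{The critical modulus.}\label{critical}

In this section we prove Theorem~\ref{integral}. After multiplying $\om$ by a constant, we may assume that the non-decreasing function $w=-\log a$ is non-negative. Note that $\cI(\om)=2\int_1^\infty w(y^2)y^{-2}\,dy$.

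\subsection{The divergent case.}
We use the following form of the Denjoy--Carleman theorem \cite[Theorem~19.11]{Ru}. Let $(M_k)_{k\ge0}$ be a positive, logarithmically convex sequence with
\begin{equation}\label{DC}
\int_1^\infty\log\Big(\sup_k\frac{r^k}{M_k}\Big)\frac{dr}{r^2}=\infty.
\end{equation}
If $\psi\in C^\infty(\R)$ satisfies $|\psi^{(k)}|\le CM_k$ and $\psi^{(k)}(0)=0$ for all $k$, then $\psi=0$.

\begin{proof}[Proof of Theorem~\ref{integral}~{\rm(1)}]
The function $v(t)=w(e^{2t})$ is convex on some interval $[t_0,\infty)$ with $t_0\ge0$. Its right derivative $v'$ tends to infinity, since otherwise $w(s)=O(\log s)$ and $\cI(\om)<\infty$. Hence the numbers
$$
M_k=\int_0^\infty s^{k/2}a(s)\,ds=2\int_0^\infty y^{k+1}a(y^2)\,dy
$$
are finite. They are logarithmically convex by the Cauchy--Schwarz inequality.

Let $r=e^t$ be large, and let $p=\lfloor v'(t)\rfloor\ge4$. By convexity, for all $u\ge t_0$,
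$$
pu-v(u)\le v'(t)t-v(t)\le(p+1)t-v(t).
$$
In other words, $y^pa(y^2)\le r^{p+1}a(r^2)$ for $y\ge y_0=e^{t_0}$. The integral defining $M_{p-4}$ is therefore at most $r^{p+1}a(r^2)$ on $[y_0,\infty)$, and at most $2a(0)y_0^p\le Cr^{p+1}a(r^2)$ on $[0,y_0]$, with $C$ independent of $r$. Thus $\sup_kr^k/M_k\ge e^{w(r^2)}/((C+1)r^5)$, and \eqref{DC} holds.

If $c$ is flat and $|c|\le Ca$, the Denjoy--Carleman theorem applies to $\psi(u)=\int c(s)\cos(u\sqrt s)\,ds$. So the cosine transform of $yc(y^2)$ vanishes, and $c=0$.
\end{proof}

\begin{remark}\label{irregular}
Let $s_1=1$, $s_{j+1}=e^{s_j}$ and $\om(\delta)=\sum_js_j^{-1}\min\{1,\delta e^{s_j}\}$. On $[2s_j,3s_j]$ we have $a\le Ce^{-s_j}$, so $\cI(\om)=\infty$. However $a(s_j)\ge1/s_j$, so $\int sa(s)\,ds=\infty$ and $\om$ is not quasi-analytic.
\end{remark}

\subsection{The convergent case.}
We shall superpose narrower and narrower peaks, with weights arranged so that, for each $\la$, the peaks narrow enough to open a hole dominate the others. The weights come from the heat kernel.

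\begin{lemma}\label{heat}
Suppose that $\cI(\om)<\infty$. There are constants $C,u_*$ and functions $c_u\in L^1(0,\infty)$, for $u\ge u_*$, such that $\tail_{c_u}\le Ca$ and
$$
0<F_{c_u}(\la)\le\exp\Big(-\frac{u-u'}{1-\la}\Big)F_{c_{u'}}(\la)
$$
for all $u\ge u'\ge u_*$ and $\la\in(0,1)$.
\end{lemma}

\begin{proof}
We begin with the classical infinite convolution construction; compare \cite{In}. The function $W(y)=w(y^2)+2\log(1+y)$ is non-decreasing, and $\int_1^\infty W(y)y^{-2}\,dy<\infty$. For $k\ge0$ put $n_k=\lceil W(2^{k+1})\rceil$ and $r_k=e\,2^{-k}$. Then $R=\sum n_kr_k$ is finite. Let $X$ be a sum of independent random variables, of which $n_k$ are uniformly distributed on $[-r_k,r_k]$ for each $k$. Then $|X|\le R$, and the characteristic function of $X$ is
$$
\chi(y)=\prod_k\Big(\frac{\sin r_ky}{r_ky}\Big)^{n_k}.
$$
For $y\in[2^k,2^{k+1}]$ we have $|\chi(y)|\le e^{-n_k}\le e^{-W(y)}$. Hence $|\chi(y)|\le Ca(y^2)(1+y)^{-2}$ for all $y\ge0$.

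Define $c_u(s)=\chi(\sqrt s)\cos(u\sqrt s)/(2\sqrt s)$. Then $\tail_{c_u}(s)\le\int_{\sqrt s}^\infty|\chi|\le Ca(s)$. By the formula for the Fourier transform of a Gaussian,
$$
f_{c_u}(\zeta)=\int_0^\infty\chi(y)\cos(uy)e^{-\zeta y^2}\,dy=\frac12\sqrt{\frac\pi\zeta}\ {\mathbb E}\exp\Big(-\frac{(X+u)^2}{4\zeta}\Big)>0.
$$
Put $u_*=R+1$. For $u\ge u'\ge u_*$ we have $(X+u)^2-(X+u')^2\ge2(u-u')$. The lemma follows on taking $\zeta=\kappa(1-\la)\le(1-\la)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{integral}~{\rm(2)}]
Choose an integer $N_0$ so large that
\begin{align}
N^{-3/4}\exp(N^{1/4})&\ge2&&\text{for }N\ge N_0,\label{N1}\\
\exp\big(3\sqrt{\log\ell}\;x^{-2/3}-x^{-5/6}\big)&\le x/8&&\text{for }0<x\le N_0^{-3/4}.\label{N2}
\end{align}
For $j\ge0$ put
$$
N_j=2^jN_0,\qquad u_j=u_*+\sum_{i\ge j}N_i^{-1/8},\qquad\eps_j=\exp\big(-2\sqrt{N_j\log\ell}\,\big),
$$
and let $F_j=F_{c_{u_j}}$. Since $\int|c_u|\le Ca(0)$, the series
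$$
\tau=\sum_{j\ge0}\eps_jF_j(U)h_{N_j}
$$
converges uniformly.

We first check that $\tau\in\Lambda_\om$. Consider two points at distance $e^{-S}$. If $\ell^{N_j}\le e^{S/4}$, split the integral \eqref{increment} at $s=S$. This bounds the increment of the $j$-th term by $C\eps_j(a(0)e^{-S/4}+a(S))$. For the other indices $\eps_j<e^{-\sqrt S}$, and as the $\eps_j$ decrease at least geometrically, their total contribution is $O(e^{-\sqrt S})$. Now
$$
w(S)\le\tfrac12\sqrt S\int_S^\infty w(s)s^{-3/2}\,ds=o(\sqrt S),
$$
so $e^{-S/4}+e^{-\sqrt S}=O(a(S))$. Hence the increment of $\tau$ is $O(a(S))$.

Next fix $\la\in(0,1)$, and put $x=1-\la$ and $b_j=\eps_jF_j(\la)>0$. By \eqref{calculus}, $\Pi_\la\tau=\Pi_\la\sum b_jh_{N_j}$. In view of Lemmas~\ref{test}, \ref{hole} and~\ref{normal}, it is enough to prove that
\begin{equation}\label{goal}
\sum_jb_j\la^{N_j}<x\sum_jb_j.
\end{equation}
Let $k$ be the least index with $x\ge N_k^{-3/4}$. By \eqref{N1} we have $xe^{xN_k}\ge2$, and so
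$$
\la^{N_j}\le e^{-xN_k}\le x/2\qquad\text{for }j\ge k.
$$
For $j<k$ we have $N_j<x^{-4/3}$. Lemma~\ref{heat} and \eqref{N2} then give
$$
\frac{b_j}{b_{j+1}}\le\exp\Big(2\sqrt{2N_j\log\ell}-\frac{N_j^{-1/8}}x\Big)\le\frac x8,
$$
so that $\sum_{j<k}b_j\le xb_k/4$. The left hand side of \eqref{goal} is therefore at most $\frac34x\sum_{j\ge k}b_j$.
\end{proof}

\subsection{Nonlinear expanding maps.}\label{nonlinear}
Let $\Phi$ be a $C^1$ map of the circle, of degree $\ell$, with $1<\gamma\le\Phi'\le L$. After a rotation we may assume that $\Phi(0)=0$. Define $U$ and $P$ as before, with $\Phi$ in place of $\m$ and still with equal weights $1/\ell$. Since $\Phi$ is topologically conjugate to $\m$ \cite{Sh}, the statements that do not mention the metric, including Theorem~\ref{blaschke} and Lemma~\ref{tilt}, remain true.

The metric enters the proofs of Theorems~\ref{main} and~\ref{integral} in only two ways. The first is \eqref{osc}, which now holds with $\gamma^{-n}$ in place of $\ell^{-n}$. This is enough for Proposition~\ref{positive}. The second is the Lipschitz constant of $\m$, used in Lemmas~\ref{hole} and~\ref{regularity} and in the last proof. There one replaces $\ell$ by $L\ge2$ in $h_N$, $\kappa$, \eqref{poisson}, \eqref{N2} and $\eps_j$, and the estimates are unchanged. Thus both theorems hold for $\Phi$.

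\section{Examples with prescribed annular parameters.}\label{examples}

We first construct stable annuli for all $\la>1/\ell$.

\begin{lemma}\label{thin}
For each $\la_0\in(1/\ell,1)$ there are a continuous function $g$ and $\eps>0$ such that $\Omega_{\la,\varphi}$ is an annulus whenever $\varphi$ is continuous, $\|\varphi-g\|\le\eps$ and $\la\in[\la_0,1)$.
\end{lemma}

\begin{proof}
Fix $\nu\in(1/\ell,\la_0)$, an integer $n$ with $\nu^{n+1}\le\nu\ell-1$, and an irrational $\theta_*\in\T$. Take an open arc $V\ni\theta_*$ so small that $\m^{n+1}$ is injective on $V$ and the sets $\m^{-1}V,V,\m V,\dots,\m^nV$ are pairwise disjoint. Let $b:\T\to[0,1-\nu]$ be continuous, supported in $V$, and equal to $1-\nu$ on an open arc $V'\ni\theta_*$. Put
$$
r=1-\sum_{k=0}^n(\nu\ell P)^kb.
$$
For $k\le n+1$, the function $(\ell P)^kb$ is supported in $\m^kV$ and takes values in $[0,1-\nu]$. Hence $\nu\le r\le1$, with $r=\nu$ on $V'$ and $r=1$ on $\m^{-1}V'$. Furthermore,
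\begin{equation}\label{room}
\nu\ell Pr-r=\nu\ell-1+b-(\nu\ell P)^{n+1}b\ge0.
\end{equation}

Number the $\ell$ components of the complement of $\m^{-1}\theta_*$, and for $\theta\ne\theta_*$ let $\theta^i$ be the preimage of $\theta$ in the $i$-th one. Let $\xi:\T\to[0,1]$ be continuous, with $\xi(\theta_*)=0$ and $\xi=1$ outside $V'$. Define a continuous function $g$ by $g=0$ on $\m^{-1}\theta_*$ and
$$
g(\theta^i)=\nu\,\xi(\theta)\Big(\sum_{j<i}r(\theta^j)-\sum_{j>i}r(\theta^j)\Big).
$$
Let $I(\theta)=[-r(\theta),r(\theta)]$. We claim that, for every $\theta$, the intervals $g(\theta')+\nu I(\theta')$ with $\theta'\in\m^{-1}\theta$ have a connected union that contains $I(\theta)$. If $\theta\notin V'$, they are placed end to end and fill the interval with centre $0$ and radius $\nu\ell Pr(\theta)$, so the claim follows from \eqref{room}. If $\theta\in V'$, they all have radius $\nu=r(\theta)$. Their centres $\nu\xi(\theta)(2i-1-\ell)$ are symmetric about $0$, and consecutive ones are at most $2\nu$ apart, so the claim holds again.

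Let $\eps=(\la_0-\nu)\nu$. If $\la\ge\la_0$ and $\|\varphi-g\|\le\eps$, then $\varphi(\theta')+\la I(\theta')\supset g(\theta')+\nu I(\theta')$, and the claim persists for these larger intervals. In particular the region $\{|t|\le r(\theta)\}$ is contained in its image under $A_{\la,\varphi}$, and hence in $\Omega_{\la,\varphi}$. Now Lemma~\ref{test}~(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{patterns}]
Choose $\la_0\in(1/\ell,1)$ and $\la_1\in(0,1)$ with $E\subset[\la_0,1]$ and $E'\subset(0,\la_1]$. Take $g$ and $\eps$ from Lemma~\ref{thin}. Decreasing $\eps$ if necessary, choose $N$ with $\la_1^N+2\eps<1-\la_1$. Let $\tilde g$ and $\tilde h$ be trigonometric polynomials within $\eps/3$ of $g$ and $h_N$, respectively. By the Weierstrass theorem there is a real polynomial $p$ such that
$$
|1-p|\,\|\tilde g-\tilde h\|\le\eps/3\ \text{ on }E,\qquad|p|\,\|\tilde g-\tilde h\|\le\eps/3\ \text{ on }E'.
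$$
Take an integer $k$, not divisible by $\ell$, that exceeds the degree of the trigonometric polynomial $\tilde h+p(U)(\tilde g-\tilde h)$. Put $\psi(\theta)=\frac\eps3\cos2\pi k\theta$ and
$$
\tau=\tilde h+p(U)(\tilde g-\tilde h)+\psi.
$$
The function $D_k$ of \eqref{Dk} is the constant $\eps/6$, so $\cJ_\tau=\emptyset$. By \eqref{calculus} and Lemma~\ref{normal}, $\Olt$ is homeomorphic to $\Omega_{\la,\varphi_\la}$, where $\varphi_\la=\tilde h+p(\la)(\tilde g-\tilde h)+\psi$. For $\la\in E\setminus\{1\}$ we have $\|\varphi_\la-g\|\le\eps$, so this set is an annulus by Lemma~\ref{thin}. For $\la\in E'$ we have $\|\varphi_\la-h_N\|\le\eps$, so it is not an annulus by Lemmas~\ref{test} and~\ref{hole}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKRU} R.~Bam\'on, J.~Kiwi, J.~Rivera-Letelier and R.~Urz\'ua, \emph{On the topology of solenoidal attractors of the cylinder}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf23} (2006), 209--236; arXiv:math/0403523.

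\bibitem{BFV} A.~Borichev, R.~Frank and A.~Volberg, \emph{Counting eigenvalues of Schr\"odinger operators with fast decaying complex potentials}, Adv. Math. {\bf397} (2022), 108115.

\bibitem{Ca} L.~Carleson, \emph{Sets of uniqueness for functions regular in the unit circle}, Acta Math. {\bf87} (1952), 325--345.

\bibitem{Go} M.~I.~Gordin, \emph{The central limit theorem for stationary processes}, Dokl. Akad. Nauk SSSR {\bf188} (1969), 739--741.

\bibitem{In} A.~E.~Ingham, \emph{A note on Fourier transforms}, J. London Math. Soc. {\bf9} (1934), 29--32.

\bibitem{JZ} O.~Jenkinson and H.~Zhao, \emph{Sharpness of the Dini condition in Liv\v sic's theorem and the Ma\~n\'e lemma}, arXiv:2611.38520.

\bibitem{Ko} P.~Koosis, \emph{The logarithmic integral I}, Cambridge University Press, 1988.

\bibitem{dLS} A.~de Lima and D.~Smania, \emph{On infinitely cohomologous to zero observables}, Ergodic Theory Dynam. Systems {\bf33} (2013), 375--399; arXiv:0907.5013.

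\bibitem{Ru} W.~Rudin, \emph{Real and complex analysis}, third edition, McGraw-Hill, 1987.

\bibitem{Sh} M.~Shub, \emph{Endomorphisms of compact differentiable manifolds}, Amer. J. Math. {\bf91} (1969), 175--199.

\bibitem{Ts} M.~Tsujii, \emph{Fat solenoidal attractors}, Nonlinearity {\bf14} (2001), 1011--1027.

\end{thebibliography}

\end{document}
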